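\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\To}{\mathrm{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HB}{\mathrm{H}^{\mathrm{BM}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lt}{\mathcal{L}_{\mathrm{tor}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Dv}{\mathbb{D}^{\mathrm{vir}}}
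\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\re}{Re}

\title{Loop dimensional reduction for $0$-shifted symplectic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary $0$-shifted symplectic Artin stack with affine diagonal, we show that the exponential map, translated by torsion loops, is an \'etale cover of the loop stack preserving d-critical structures and canonical orientations. We deduce a dimensional reduction theorem for the full Donaldson--Thomas cohomology of the loop stack: it is the totalization of the Borel--Moore chains of a canonical simplicial $0$-shifted symplectic stack. No good moduli space is needed. For quasi-projective quotient stacks we compute the coface maps in terms of Euler classes, and we show by example that the associated spectral sequence need not degenerate.
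\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a $0$-shifted symplectic stack, such as a stack of sheaves on a K3 surface or of local systems on a Riemann surface. Write $G_x$ for the stabilizer of a point $x$ and $\mathfrak g_x$ for its Lie algebra. The shifted tangent stack $\pi\colon\To[-1]X\to X$ parametrizes pairs $(x,a)$ with $a\in\mathfrak g_x$, and the loop stack $r\colon\cL X\to X$ parametrizes pairs $(x,g)$ with $g\in G_x$. Both are $(-1)$-shifted symplectic and canonically oriented, so both carry a Donaldson--Thomas (DT) sheaf $\varphi$. We compare the two sheaves for every $X$, and use the comparison to express $\HH^*(\cL X,\varphi)$ through Borel--Moore homology.

\subsection{Dimensional reduction}
Let $\Dv_X$ be the dualizing complex of $X$ shifted by $[-\vdim X]$. In the additive case, the theorem of Kinjo \cite{Kin22} gives
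\[
\pi_*\varphi_{\To[-1]X}\cong\Dv_X,\qquad \HH^q(\To[-1]X,\varphi)\cong\HB_{\vdim X-q}(X).
\]
Kaubrys \cite[\S1.2]{Kau} and Kinjo \cite[Question 1.1]{Kin25} ask for a counterpart for $\cL X$. Kaubrys proves that the exponential identifies the additive and multiplicative DT sheaves for local systems, semistable Higgs bundles and preprojective algebras. He leaves open the comparison of orientations for sheaves on symplectic surfaces, as well as the case of general $X$. Kinjo assumes that $X$ has a good moduli space, and identifies the BPS sheaf of $\cL X$ with that of the $0$-shifted symplectic stack of \emph{torsion loops}
\[
\Lt X=\operatorname{colim}_n\Map(\B(\Z/n),X).
\]

\subsection{Exponential map}
A point of $\To[-1]\Lt X$ is a triple $(x,s,a)$, where $s\in G_x$ has finite order and fixes $a\in\mathfrak g_x$. We put $\Exp(x,s,a)=(x,s\exp a)$. An explicit condition on eigenvalues defines an open neighbourhood $\To^{\et}[-1]\Lt X$ of the zero section.

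\begin{thm}[= Theorem \ref{thm:exp}]\label{introA}
For every $0$-shifted symplectic stack $X$, the analytic map
\[
\Exp\colon\To^{\et}[-1]\Lt X\to\cL X
\]
is \'etale and surjective, and preserves d-critical structures and canonical orientations. Hence $\Exp^*\varphi_{\cL X}\cong\varphi_{\To^{\et}[-1]\Lt X}$, and the restriction of $\varphi_{\cL X}$ to $\Lt X$ is $\Dv_{\Lt X}$.
\end{thm}

The part $s=1$ extends the comparison of DT sheaves in \cite{Kau} to all $X$, including coherent sheaves on symplectic surfaces, semistable or not. The other torsion loops are needed because $\exp$ is not surjective for general stabilizers.

\subsection{Loop dimensional reduction}
Let $X_p$ be the stack of pairs $(x,\sigma)$, where $\sigma\colon\Delta^p\to G_x$ is a simplex
\[
\sigma(t_0,\dots,t_p)=s\exp\big(2\pi i(t_1\lambda_1+\dots+t_p\lambda_p)\big).
\]
Here $s$ has finite order, the $\lambda_k$ are rational cocharacters, and they all commute. We require that each eigenvalue of $\sigma(t)$ on $\HH^*(\TT_{X,x})$ is either identically $1$, or different from $1$ on the whole interior of $\Delta^p$. The $X_p$ are $0$-shifted symplectic and form a simplicial stack, with $X_0=\Lt X$ and projections $f_p\colon X_p\to X$.

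\begin{thm}[Loop dimensional reduction = Theorem \ref{thm:red}]\label{introB}
For every $0$-shifted symplectic stack $X$,
\[
r_*\varphi_{\cL X}\simeq\Tot\big([p]\mapsto f_{p*}\Dv_{X_p}\big).
\]
If $X$ is quasi-compact, there is a convergent spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\HB_{\vdim X_p-q}(X_p)\ \Longrightarrow\ \HH^{p+q}(\cL X,\varphi_{\cL X}).
\end{equation}
\end{thm}

The cosimplicial structure is defined without reference to $\cL X$. For quotient stacks the differential $d_1=\sum(-1)^k\partial^k$ is given by classical operations.

\begin{thm}[= Theorem \ref{thm:coface}]\label{introC}
Suppose that $X$ admits an immersion into $[V/G]$, for a representation $V$ of a reductive group $G$. Let $N^+\oplus N^-$ be the virtual normal complex of the face map $\partial_k\colon X_p\to X_{p-1}$, split by the sign of the weights, and let $\partial_k^!$ be the localized virtual pullback. Then the identification of the $E_1$ page can be normalized so that
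\[
\partial^k=e(N^+)^{-1}\,\partial_k^!\qquad\text{for all $p$ and $k$}.
\]
\end{thm}

This applies to the four families of examples in \cite{Kau}, through their usual quotient presentations. Even under this hypothesis, \eqref{eq:ss} need not degenerate at $E_2$ (Proposition \ref{prop:sharp}). So chains cannot be replaced by homology in Theorem \ref{introB}.

\subsection{Local systems on $\Sigma\times S^1$}
Let $G$ be simple and simply connected, and $\Sigma$ a closed oriented surface. For a face $J$ of the fundamental alcove, let $G_J$ be the centralizer of $\exp(2\pi iJ)$. Theorem \ref{introB} then becomes a finite homotopy limit (Corollary \ref{cor:loc}):
\[
R\Gamma(\Loc_G(\Sigma\times S^1),\varphi)\simeq\lim_J\,R\Gamma(\Loc_{G_J}(\Sigma),\Dv).
\]
The analogous formula holds for the stack of all $G$-Higgs bundles, without any stability condition.

\subsection{Relation to other work}
The closest works are \cite{Kau} and \cite{Kin25}. From the first we take the idea of an analytic exponential and the compatibility of symplectic forms on unipotent loops, which builds on \cite{BN}. From the second we take the use of torsion loops, which were introduced in \cite{FPSS}. When $X$ has a good moduli space, cohomological integrality \cite{BDIKP} reduces DT cohomology to BPS cohomology. Our proofs use neither BPS sheaves nor integrality. Unlike \cite{Kin25}, we do not treat mixed Hodge structures.

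On unipotent loops the ratio of the two volume forms was computed in \cite{NS}. Our square root of it is modelled on that of the Duflo function, as proposed in \cite[\S7]{Kau}. The cover of $\cL X$ that we use generalizes the cover of $G/G$ by Li and Nadler \cite{LN}. The coface maps are built in the same way as the factorization coproduct of \cite{DHKSV}, while the formula of Theorem \ref{introC} has the shape of the localized coproducts in \cite{Dav,JKL}. The use of attracting loci in its proof follows \cite{KPS,Des}.

\subsection*{Conventions}
Stacks are derived $1$-Artin stacks, locally of finite presentation over $\C$, with affine diagonal. Sheaves are complexes of $\Q$-vector spaces on the analytification of the classical truncation, for which we use the same letter. Functors and limits are derived.

\section{D-critical loci and DT sheaves}
\subsection{Recollections}
Let $\mathfrak Y$ be $(-1)$-shifted symplectic. We use the following facts from \cite{Joy}, \cite[Theorems 5.4, 6.9]{BBDJS} and \cite[Theorems 3.18, 4.8, Proposition 4.5]{BBBBJ}. For the first, see also \cite[\S4]{Kau}.

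\begin{enumerate}
\item[(D1)] If a complex space $R$ is cut out in a manifold by an ideal $I$, Joyce's sheaf $\mathcal S^0_R$ is a subsheaf of $\mathcal O/I^2$. Its sections pull back along all morphisms. A closed $(-1)$-shifted $2$-form gives, naturally, a section of $\mathcal S^0$ on the truncation. For $\mathfrak Y$ this section is the d-critical structure.
\item[(D2)] The canonical bundle has fibre $(\det\HH^0(\TT_y)^\vee\otimes\det\HH^{-1}(\TT_y))^{\otimes2}$ at $y$, compatibly with \'etale maps of d-critical stacks. Its identification with $\det\LL_y$ is the one induced by the symplectic pairing on $\HH^*(\TT_y)$, up to a constant depending only on dimensions.
\item[(D3)] For a function $w$ on a manifold $W$ put $\phi_w=(R\Gamma_{\re w\le0}\Q_W)|_{w=0}$. Let $\Crit(w)\to\mathfrak Y$ be a smooth map preserving d-critical structures, with relative tangent bundle $A$. An isomorphism of the orientation with $K_W\otimes\det A$ identifies the pullback of $\varphi$ with $\phi_w[\dim W-\rk A]$. Different charts are related by smooth pullback and by the Thom--Sebastiani isomorphism for oriented nondegenerate quadratic forms. \'Etale maps of oriented analytic d-critical stacks preserve $\varphi$, compatibly with composition, and the automorphism $-1$ of an orientation acts by $-1$.
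\end{enumerate}

\subsection{Loops and shifted tangents}\label{ss:loops}
Let $(X,\omega)$ be $0$-shifted symplectic. For a point $x$ put $V^i=\HH^i(\TT_{X,x})$. These are representations of $G_x$, zero for $|i|>1$, with $V^{-1}=\mathfrak g_x$, and $\omega$ pairs $V^i$ perfectly with $V^{-i}$.

The AKSZ construction \cite{PTVV} gives symplectic forms $\omega_a$ on $\To[-1]X=\Map(\B\widehat\G_a,X)$ and $\omega_m$ on $\cL X=\Map(\B\Z,X)$. We call the d-critical structures $\delta_a$ and $\delta_m$. By \cite[\S5]{Kau},
\begin{equation}\label{eq:unip}
\text{$\omega_a$ and $\omega_m$ have equivalent pullbacks to $\Map(\B\G_a,X)$.}
\end{equation}
There are fibre sequences
\begin{equation}\label{eq:tri}
\TT_{\To[-1]X}\to\pi^*\TT_X\xrightarrow{a}\pi^*\TT_X,\qquad
\TT_{\cL X}\to r^*\TT_X\xrightarrow{g-1}r^*\TT_X .
\end{equation}
They give trivializations $\vol_a$ and $\vol_m$ of the canonical bundles \cite[\S5]{NS}. The \emph{canonical orientations} are $(\mathcal O,\vol_a)$ and $(\mathcal O,\vol_m)$.

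Let $\ker^i$ and $\cok^i$ be the kernel and cokernel on $V^i$ of $a$, respectively $g-1$. At a point, \eqref{eq:tri} gives exact sequences
\begin{equation}\label{eq:ses}
0\to\cok^{i-1}\to\HH^i(\TT)\to\ker^i\to0 .
\end{equation}
In both cases the symplectic pairing is the cup product. So the cokernels are mutually orthogonal, and the induced pairing of $\ker^i$ with $\cok^{-i}$ is given by $\omega$, with the same sign in both cases.

\subsection{Additive dimensional reduction}
We need a pointwise description of the symplectic volume form of \cite{NS}. Determinant lines obey the Koszul sign rule.

\begin{lem}[Pfaffian]\label{lem:pf}
On a reduced space, let $P$ be a perfect complex of amplitude $[-1,1]$ with a nondegenerate skew pairing. Then $\det P^\vee$ has a trivialization $\Pf$, multiplicative in orthogonal sums, whose value at a point depends only on the cohomology of the fibre with its pairing.
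\end{lem}
\begin{proof}
Near a point, represent $P$ by a minimal complex and the pairing by a skew chain map. By minimality this map is an isomorphism nearby, so $P=[P^{-1}\to P^0\to(P^{-1})^\vee]$ with $P^0$ symplectic. Let $\Pf$ be the product of the Liouville form of $P^0$, the canonical trivialization for the two outer terms, and $c^{\rk P^{-1}}$. At any point such a complex is the orthogonal sum of its cohomology and copies of the acyclic complex $\C\to\C^2\to\C$. Choose the constant $c$ so that $\Pf=1$ for the latter. Then $\Pf$ depends only on the cohomology, so the local definitions glue.
\end{proof}

\begin{prop}\label{prop:add}
Let $Y$ be $0$-shifted symplectic. Let $U\subset\To[-1]Y$ be an open neighbourhood of the zero section which is stable under scaling by $[0,1]$. Then
\[
\pi_*\varphi\cong(\pi|_U)_*(\varphi|_U)\cong\varphi|_Y\cong\Dv_Y .
\]
\end{prop}
\begin{proof}
We first show that, for a suitable sign, the isomorphism $\pm\omega\colon\To[-1]Y\to\To^*[-1]Y$ preserves d-critical structures. Over a smooth affine chart of $Y$, write the total space as the spectrum of a semi-free algebra with fibre coordinates $y_k$. Both closed forms have weight one for scaling the fibres. Let $\iota$ be contraction with the Euler vector field. By Cartan's formula, a closed form $(\eta_2,\eta_3,\dots)$ of weight one is equivalent to $(d_{\mathrm{dR}}\iota\eta_2,0,\dots)$. If $\eta_2=\sum d_{\mathrm{dR}}y_k\wedge\alpha_k+y_k\beta_k$, then $\iota\eta_2=\sum y_k\alpha_k$. Thus the closed form is determined by the pairing of vertical with horizontal directions along the zero section. This pairing is tautological for $\To^*[-1]Y$ and is $\pm\omega$ for $\To[-1]Y$.

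The standard orientation $\pi^*\det\LL_Y$ of $\To^*[-1]Y$ comes from the same fibre sequence as $\vol_a$. So at each point $\Pf^2/\vol_a$ is a constant depending only on dimensions. A holomorphic function with countably many values is locally constant, so the two orientations are isomorphic.

Now $\pi_*\varphi\cong\Dv_Y$ is the Verdier dual of \cite[Theorem 4.14]{Kin22}, which states that $\pi_!\varphi_{\To^*[-1]Y}\cong\Q_Y[\vdim Y]$ for quasi-smooth $Y$. Locally $\varphi$ is the sheaf of vanishing cycles of a fibrewise linear function, so it is conic. The remaining isomorphisms hold for all conic sheaves \cite[Corollary 3.7.3, Proposition 3.7.5]{KS}.
\end{proof}

\section{Exponential map, d-critical structures and orientations}
\subsection{Construction}
Let $S$ be a complex space, $x\colon S\to X$ a map, and $a$ a section of the Lie algebra of the group space $\operatorname{Aut}(x)\to S$. The left-invariant vector field defined by $a$ has a local flow, as does any vector field on a complex space. Flowing the unit section defines $\exp(ta)$ for small $t$, locally on $S$. It is additive in $t$ by uniqueness of flows, and we set $\exp a=\exp(a/n)^n$ for $n\gg0$. This is functorial, so it defines a map of analytic stacks $\exp\colon\To[-1]X\to\cL X$ over $X$.

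By \cite[\S2]{Kin25}, the stacks $Y=\Map(\B(\Z/n),X)$ are open and closed in $\Lt X$. The tangent complex of $Y$ is the $s$-fixed part of $\TT_X$, and $\omega$ pulls back to a symplectic form $\omega_Y$. Restriction along $(1,1)\colon\Z\to\Z\times\Z/n$ gives a map $\mu\colon\cL Y\to\cL X$, $(x,s,g)\mapsto(x,sg)$. We define $\Exp=\mu\circ\exp_Y$.

\begin{defn}[\'Etale locus]
Write the joint eigenvalues of $(s,a)$ as $(e^{2\pi i\theta},2\pi iz)$, with $(\theta,z)\in\Q/\Z\times\C$. A point $(x,s,a)$ lies in $\To^{\et}[-1]\Lt X$ if, for every $(\theta,z)$ occurring in $V^*$, the relation $\theta+z\in\Z$ implies $(\theta,z)=(0,0)$.
\end{defn}

Near a point we may represent each $s$-eigencomplex of $\TT_X$ by a minimal complex of free modules, and $a$ by a chain map. This shows that the \'etale locus is open.

\subsection{Main theorem}
\begin{thm}\label{thm:exp}
The map $\Exp\colon\To^{\et}[-1]\Lt X\to\cL X$ is \'etale and surjective, and preserves d-critical structures and canonical orientations. Hence $\Exp^*\varphi_{\cL X}\cong\varphi_{\To^{\et}[-1]\Lt X}$ and $\varphi_{\cL X}|_{\Lt X}\cong\Dv_{\Lt X}$.
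\end{thm}
\begin{proof}
The four properties are Propositions \ref{prop:dcrit}, \ref{prop:etale}, \ref{prop:orient} and Lemma \ref{lem:surj} below. The last sentence follows from (D3) and Proposition \ref{prop:add}.
\end{proof}

\subsection{Checking d-critical structures}
\begin{prop}\label{prop:dcrit}
We have $\Exp^*\delta_m=\delta_a$ on the whole of $\To[-1]\Lt X$.
\end{prop}
\begin{proof}
Since $\Z/n$ is finite, closed forms on $\B(\Z/n)\times Y$ are the same as closed forms on $Y$. So the pullback of $\omega$ under evaluation is equivalent to the pullback of $\omega_Y$. The map $S^1\times\cL Y\to X$ classified by $\mu$ factors through $\B(\Z/n)\times Y$. Integrating over $S^1$ shows that $\mu$ preserves the closed $2$-forms. It remains to show that $\epsilon=\exp^*\delta_m-\delta_a$ vanishes on $\To[-1]Y$.

Let $(y,a)$ be a point of $\To[-1]Y$ over an Artin local ring with maximal ideal $\mathfrak m$, such that $a\equiv0$ modulo $\mathfrak m$. The derivation $a$ of the coordinate ring of $\operatorname{Aut}(y)$ takes values in the ideal generated by $\mathfrak m$, so it is nilpotent. Hence $t\mapsto\exp(ta)$ is an algebraic homomorphism $\G_a\to\operatorname{Aut}(y)$. This is a point of $\Map(\B\G_a,Y)$ lying over both $(y,a)$ and $(y,\exp a)$. By \eqref{eq:unip}, the pullback of $\epsilon$ along $(y,a)$ is zero.

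Over an affine chart of $Y$, the stack $\To[-1]Y$ is cut out in some $\mathbb A^l\times\mathbb A^{l'}$ by an ideal $I$, homogeneous in the second factor. By (D1), $\epsilon$ is a holomorphic section of $\mathcal O/I^2$. Its germ at a point of the zero section lies in $(I+\mathfrak m^k)^2/I^2$ for all $k$, by the previous paragraph. Krull's intersection theorem shows that $\epsilon$ vanishes near the zero section.

Now take any point $v$ and any $k$. Scaling by $t\in\C$ preserves $I^2$, so $t\mapsto t^*\epsilon$ is an entire function with values in the finite-dimensional space $\mathcal O_v/(I^2+\mathfrak m_v^k)$. It vanishes for small $t$, hence at $t=1$. By Krull's theorem again, $\epsilon=0$.
\end{proof}

\subsection{Checking that the map is \'etale}
Define a function on $\Q/\Z\times\C$ by
\[
J(0,z)=\frac{e^{2\pi iz}-1}{2\pi iz},\qquad J(\theta,z)=e^{2\pi i(\theta+z)}-1\quad(\theta\ne0).
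\]
Let $(x,s,a)$ be in the \'etale locus and $g=s\exp a$. Applying $J$ to $(s,a)$ gives an invertible operator on $V^*$, also written $J$, and
\begin{equation}\label{eq:J}
g-1=Ja\ \text{ on the $s$-fixed part of $V^*$},\qquad g-1=J\ \text{ on its complement}.
\end{equation}
So the spaces $\ker^i$ and $\cok^i$ for $(x,s,a)\in\To[-1]\Lt X$ are equal to those for $(x,g)\in\cL X$, and $J$ acts on them as the identity.

\begin{prop}\label{prop:etale}
The map $\Exp$ is \'etale on the \'etale locus.
\end{prop}
\begin{proof}
The map $\mu$ is \'etale at $(x,s,\exp a)$ by \eqref{eq:tri} and \eqref{eq:J}. Pull back $\exp_Y$ to a smooth atlas of $Y$. We get a map $R\to R'$ of d-critical loci. Each of the two tangent spaces is an extension of the preimage of $\ker^0$ in the tangent space of the atlas by the tangent space of the fibre. On the latter the tangent map is $d\exp_a=J$. So the tangent map is bijective.

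Choose critical charts $(W,w)$ and $(W',w')$ of minimal dimension. Then $R\to R'$ extends to a local isomorphism $W\cong W'$, and the Jacobian ideals satisfy $I'\subset I\subset\mathfrak m^2$. By Proposition \ref{prop:dcrit}, $w-w'\in I^2$. Differentiating gives $I\subset I'+\mathfrak mI$, and $I=I'$ by Nakayama's lemma.
\end{proof}

\subsection{Checking orientations}
For $\nu=(\theta,z)$ let $m(\nu)$ be the alternating sum of its multiplicities in the $V^i$. The pairing $\omega$ shows that $m(\nu)=m(-\nu)$, and that $m(\nu)$ is even if $\nu=-\nu$. Put
\[
F(0,z)=\frac{\sin\pi z}{\pi z},\qquad F(\theta,z)=2\sin\pi(\theta+z)\quad(0<\theta<1).
\]
Then $F(\nu)=F(-\nu)$ and $F(\nu)^2=J(\nu)J(-\nu)$. On the \'etale locus we may therefore define
\[
j=\prod_\nu J(\nu)^{-m(\nu)},\qquad
j^{1/2}=\prod_{\{\nu,-\nu\},\ \nu\ne-\nu}F(\nu)^{-m(\nu)}\prod_{\nu=-\nu}F(\nu)^{-m(\nu)/2},
\]
and the second function is a square root of the first.

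\begin{prop}\label{prop:orient}
We have $\Exp^*\vol_m=j\vol_a$, and $j^{1/2}$ is holomorphic on the reduced \'etale locus. Thus $j^{1/2}$ is an isomorphism between the canonical orientations.
\end{prop}
\begin{proof}
The first claim can be checked at points. The tangent map of $\Exp$ respects \eqref{eq:ses} for $i=-1,0$. It is the identity on $\ker^{-1}$ and $\ker^0$, because $\Exp$ is a map over $X$, and on $\cok^{-1}$, because $d\exp_a=J$. The pairings between kernels and cokernels agree by Subsection \ref{ss:loops}. By (D2), $\Exp$ therefore acts on the fibre of the canonical bundle as the identity of
\[
\bigotimes_i\big(\det(\ker^i)^\vee\otimes\det\cok^i\big)^{(-1)^i}.
\]
The two volume forms trivialize this line by means of the sequences $0\to\ker^i\to V^i\to V^i\to\cok^i\to0$, taken for $g-1$ on $V^i$ and for $a$ on its $s$-fixed part. By \eqref{eq:J} their ratio is $\prod_i\det(J|V^i)^{-(-1)^i}=j$.

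For the second claim, represent $a$ near a point by a chain map of a minimal complex. Choose a logarithm of $F$, invariant under $\nu\mapsto-\nu$, on a union of small discs around the spectrum at that point. The supertrace of a function of a chain map can be computed on cohomology. So nearby $j^{1/2}=\exp(-\frac12\operatorname{str}\log F)$, which is holomorphic.
\end{proof}

\subsection{Stars and surjectivity}
From now on fix a perfect complex $\EE$ on $X$ containing $\TT_X$ as a direct summand. The introduction uses $\EE=\TT_X$, and other choices are convenient in Section \ref{sec:ex}. Put $\st(\theta)=(\theta-1,\theta+1)$ for $\theta\in\Z$, and $\st(\theta)=(\lfloor\theta\rfloor,\lceil\theta\rceil)$ for $\theta\in\Q\setminus\Z$.

\begin{defn}[Star]
Let $U_0\subset\To[-1]\Lt X$ consist of the points $(x,s,a)$ such that $\theta+\re z\in\st(\theta)$ for every $(\theta,z)$ occurring in $\HH^*(\EE_x)$.
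\end{defn}

The condition does not depend on the lift of $\theta$ to $\Q$. The star is an open neighbourhood of the zero section, is stable under scaling by $[0,1]$, and lies in the \'etale locus. From the formula for $F$,
\begin{equation}\label{eq:pos}
j^{1/2}>0\quad\text{at the points of $U_0$ where all the $z$ are real}.
\end{equation}

\begin{lem}\label{lem:surj}
The map $\Exp\colon U_0\to\cL X$ is surjective.
\end{lem}
\begin{proof}
Let $g\in G_x$. The Zariski closure of $\langle g\rangle$ is the product of a diagonalizable group and a vector group. In it we can write $g=h\exp a'$, where $h$ lies in a compact subgroup and $a'$ has real eigenvalues in every representation. The closure of $\langle h\rangle$ is a compact abelian Lie group, so its torsion elements are dense. In this closure write $h=s\exp a''$, with $s$ torsion and $a''$ small. A character equal to $1$ on $h$ is trivial on $s$ and on $a''$. The other characters occurring in $\HH^*(\EE_x)$ stay different from $1$ along $s\exp(ta'')$ for $t\in[0,1]$, if $a''$ is small enough. So $(x,s,a'+a'')\in U_0$.
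\end{proof}

\section{Loop dimensional reduction}
\subsection{Simplices of loops}
Let $D_{p,n}\cong\mu_n\times\G_m^p$ be the diagonalizable group with character group $(\frac1n\Z)^{p+1}/\Z(1,\dots,1)$. A point $t\in\Delta^p$ gives the element of $D_{p,n}$ on which the character $(\theta_0,\dots,\theta_p)$ takes the value $e^{2\pi i\sum t_k\theta_k}$. In this way a homomorphism $\sigma\colon D_{p,n}\to G_x$ is a simplex in $G_x$. For rational points $t,t'\in\Delta^p$, let $\lambda_{t,t'}\in\mathfrak g_x$ be the rational cocharacter with weights $\sum(t'_k-t_k)\theta_k$. Then $\sigma(t')=\sigma(t)\exp(2\pi i\lambda_{t,t'})$.

The stack $\Map(\B D_{p,n},X)$ is the stack of $\Z^p$-graded points of $\Map(\B(\Z/n),X)$. It is an Artin stack, and its tangent complex is the weight zero part of $\TT_X$ \cite[\S1]{HL}. In particular $\omega$ pulls back to a symplectic form. Replacing $n$ by a multiple gives an open and closed immersion.

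\begin{defn}[The stacks $X_p$]
Let $X_p\subset\operatorname{colim}_n\Map(\B D_{p,n},X)$ be the open substack of pairs $(x,\sigma)$ such that every weight of $\HH^*(\EE_x)$ has a representative in $[0,1]^{p+1}$.
\end{defn}

The condition is preserved by faces and degeneracies, so $X_\bullet$ is a simplicial stack with $X_0=\Lt X$. Let $b$ be the barycentre of $\Delta^p$. A weight in $[0,1]^{p+1}$ with integral mean is $(0,\dots,0)$ or $(1,\dots,1)$, hence trivial. So the map $X_p\to X_0$, $(x,\sigma)\mapsto(x,\sigma(b))$, is \'etale. Using this map we put
\[
U_p=X_p\times_{X_0}U_0\subset\To[-1]X_p .
\]
Let $\tau$ be the restriction of $\sigma$ along a simplicial map $\Delta^q\to\Delta^p$, and let $b'$ be the image of the barycentre of $\Delta^q$. Consider the algebraic map
\begin{equation}\label{eq:face}
\To[-1]X_p\to\To[-1]X_q,\qquad(x,\sigma,a)\mapsto(x,\tau,a+2\pi i\lambda_{b',b}).
\end{equation}
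It commutes with the maps $(x,\sigma,a)\mapsto(x,\sigma(b)\exp a)$ to $\cL X$.

\begin{prop}\label{prop:cech}
The maps \eqref{eq:face} identify $U_\bullet$ with the \v Cech nerve of $U_0\to\cL X$.
\end{prop}
\begin{proof}
We use the following elementary fact. The intervals $\st(\theta_0),\dots,\st(\theta_p)$ intersect if and only if all $\theta_k$ lie in one interval $[l,l+1]$ with $l\in\Z$. In that case the intersection is $\st(\bar\theta)$, where $\bar\theta$ is the mean.

Let $\sigma$ be any simplex in $G_x$ and let $a$ be fixed by $\sigma$. Formula \eqref{eq:face}, applied to the vertices, gives pairs $(s_k,a_k)$. On a joint generalized eigenspace of $\sigma$ and $a$, their eigenvalues $(\theta_k,z_k)$ satisfy $\theta_k+z_k=\bar\theta+z$. So all $(x,s_k,a_k)$ lie in $U_0$ if and only if $(x,\sigma,a)\in U_p$. We obtain a map from $U_p$ to the $(p+1)$-fold fibre product of $U_0$ over $\cL X$. Both stacks are \'etale and representable over $\cL X$, so it suffices to show that this map is bijective on fibres.

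Let $(x,s_k,a_k)\in U_0$ satisfy $s_k\exp a_k=g$ for $0\le k\le p$. Each $a_l$ is fixed by $g$. By \eqref{eq:J} for $V^{-1}$, it is then fixed by $s_k$ and commutes with $a_k$. Since $s_l=g\exp(-a_l)$, all these elements commute. The element $\exp(a_0-a_k)=s_ks_0^{-1}$ has finite order, so $a_0-a_k=2\pi i\lambda_k$ for a rational cocharacter $\lambda_k$. The unique preimage is given by $\sigma(t)=s_0\exp(2\pi i\sum t_k\lambda_k)$ and $a=\frac1{p+1}\sum a_k$.
\end{proof}

\subsection{Descent}\label{ss:descent}
By Theorem \ref{thm:exp} and Proposition \ref{prop:cech}, the maps $U_p\to U_q$ are \'etale and preserve the structures $\delta_a$. The quotient of the two functions $j^{1/2}$ is an isomorphism of their canonical orientations. By \eqref{eq:pos}, it is \emph{the square root of the ratio of the forms $\vol_a$ which is positive on the zero section}. This property determines it, since $U_p\to X_p$ has connected fibres.

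So the additive DT sheaves $\varphi_{\To[-1]X_p}|_{U_p}$ form a cartesian sheaf on $U_\bullet$, defined by \eqref{eq:face} and positive square roots alone. Push it forward to $X$. By Proposition \ref{prop:add} the result is a cosimplicial object with terms $f_{p*}\Dv_{X_p}$.

\begin{thm}[Loop dimensional reduction]\label{thm:red}
We have $r_*\varphi_{\cL X}\simeq\Tot(f_{\bullet*}\Dv_{X_\bullet})$. If $X$ is quasi-compact, the associated spectral sequence \eqref{eq:ss} converges.
\end{thm}
\begin{proof}
By Theorem \ref{thm:exp}, the cartesian sheaf above is the pullback of $\varphi_{\cL X}$. The map $U_0\to\cL X$ is a surjective local isomorphism with \v Cech nerve $U_\bullet$. Hence $\varphi_{\cL X}$ is the totalization of the pushforwards of its pullbacks to the $U_p$. Apply $r_*$, which preserves limits. If $X$ is quasi-compact then $\varphi_{\cL X}$ is bounded, so $E_1^{p,q}=\HH^q(U_p,\varphi)$ vanishes for $q\ll0$, uniformly in $p$.
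\end{proof}

\begin{remark}
The pullback to $U_p$ of a local system on $\cL X$ comes from $X_p$. So the theorem also holds with local coefficients, and in particular for every orientation of $\cL X$.
\end{remark}

\begin{cor}[Finite form]\label{cor:finite}
Let $S_0,\dots,S_l\subset X_0$ be open and closed substacks such that the parts of $U_0$ over them cover $\cL X$. Suppose that every simplex in $X_1$ with both vertices in the same $S_k$ is constant. For $\emptyset\ne J\subset\{0,\dots,l\}$, let $f_J\colon X_J\to X$ be the part of $X_{|J|-1}$ whose vertices lie, in order, in the $S_k$ with $k\in J$. Then $r_*\varphi_{\cL X}\simeq\lim_Jf_{J*}\Dv_{X_J}$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:cech}, the \'etale map $U_0|_{S_k}\to\cL X$ has invertible diagonal, so it is an open immersion. The intersections of these open substacks are the $U_{|J|-1}|_{X_J}$. Apply descent for this open cover, and Proposition \ref{prop:add}.
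\end{proof}

\section{Computing the coface maps}
In this section $X$ admits an immersion into $[V/G]$, with $G$ reductive.

\subsection{Global charts}
\begin{lem}
There are a smooth affine $G$-variety $M$, an equivariant vector bundle $E$ on $M$, and an invariant section $\psi$ with derived zero locus $Z$, such that $[Z/G]$ is a torsor under a vector bundle over $X$.
\end{lem}
\begin{proof}
We use Jouanolou's device. The stack $X$ is closed in $[\{h\neq0\}/G]$ for some equivariant map $h\colon V\to V'$ to a representation. The smooth affine variety $M_1=\{(v,\xi)\in V\times V'^\vee:\xi(h(v))=1\}$ is a vector bundle torsor over $\{h\ne0\}$. Its restriction to $X$ is $[Z/G]$, with $Z$ closed in $M_1$ and quasi-smooth.

By reductivity, the normal bundle of $Z$ is a summand of $\mathcal O\otimes V''$ for some representation $V''$. It is thus pulled back from the smooth affine variety $M_2$ of idempotents of $V''$. The normal bundle of $Z$ in $M=M_1\times M_2$ then extends to an equivariant bundle $E$ on $M$. Since $E^\vee$ is projective, its map to the conormal bundle lifts to the fibre of $\mathcal O_M\to\mathcal O_Z$. This gives $\psi$ and an \'etale closed immersion of $Z$ into the zero locus of $\psi$. Remove the remaining components by inverting an invariant function.
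\end{proof}

Let $A$ be the relative tangent bundle of $Z\to X$ and $B=\To M$, so that $\TT_X|_Z=[A\to B\to E]$. Let $W$ be the total space of $E^\vee$ and $w$ the function on it given by $\psi$.

For $\sigma\colon D_{p,n}\to G$, a superscript $\sigma$ denotes fixed loci and fixed subbundles, and $G^\sigma$ is the centralizer. The union of the $[Z^\sigma/G^\sigma]$ over conjugacy classes is a vector bundle torsor over $\Map(\B D_{p,n},X)$. Let $X_\sigma$ be the image of $[Z^\sigma/G^\sigma]$. All maps below come from maps of equivariant sheaves, and we tacitly restrict them to the open parts lying over $X_\bullet$.

Put $w_\sigma=w|_{W^\sigma}$, $\phi_\sigma=\phi_{w_\sigma}$ and $R_\sigma=\Crit(w_\sigma)$. By \cite[\S\S2--4]{Kin22}, $R_\sigma=Z^\sigma\times_{X_\sigma}\To[-1]X_\sigma$ is a chart as in (D3), with orientation
\[
L_\sigma=K_{W^\sigma}\otimes\det A^\sigma\cong\det\LL_{X_\sigma}.
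\]
An isomorphism with the canonical orientation is a section $c_\sigma\Pf_\sigma$ of $L_\sigma$ with square $\vol_a$. The function $c_\sigma$ is locally constant and determined up to sign. By \cite[Theorem A.1]{Dav}, enlarging supports gives an isomorphism
\begin{equation}\label{eq:dav}
\HH^*_{G^\sigma}(M^\sigma,M^\sigma\setminus Z^\sigma)\xrightarrow{\ \sim\ }\HH^*_{G^\sigma}(W^\sigma,\phi_\sigma).
\end{equation}
Up to a shift, the left side is the Borel--Moore homology of $X_\sigma$. We identify the $E_1$ page by means of \eqref{eq:dav} and the $c_\sigma$.

Let $\tau=\partial_k\sigma$ be a face, and $\lambda=\lambda_{b',b}$ as in \eqref{eq:face}. Then $M^\sigma$ is the fixed locus of $\lambda$ in $M^\tau$. Restriction defines a map $\res$ on both sides of \eqref{eq:dav}, compatibly. Let $A^\pm,B^\pm,E^\pm$ be the parts of $A^\tau,B^\tau,E^\tau$ on which $\lambda$ has positive, respectively negative, weights. The cocharacter $\lambda$ is central in $G^\sigma$ and acts trivially on $Z^\sigma$. So the Euler classes of these bundles act injectively, by the argument of Atiyah and Bott \cite[\S13]{AB}. After inverting them, we define
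\[
\partial_k^!=\frac{\res}{e(E^+)e(E^-)},\qquad e(N^+)=\frac{e(B^+)}{e(A^+)e(E^+)} .
\]

\begin{thm}\label{thm:coface}
The signs of the $c_\sigma$ can be chosen so that, for all faces,
\[
\partial^k=e(N^+)^{-1}\partial_k^!=\frac{e(A^+)}{e(B^+)e(E^-)}\,\res .
\]
\end{thm}

The face map \eqref{eq:face} is the translation by $2\pi i\lambda$ followed by the linear map $\To[-1]X_\sigma\to\To[-1]X_\tau$. We treat these two maps in turn, and then the signs.

\subsection{The linear map}
Let $C\subset R_\sigma$ be the open set where $a$ acts invertibly on the moving part of $\TT_{X_\tau}$. It contains the section $a=2\pi i\lambda$. Over $C$ the linear map is \'etale and symplectic. Let $\cN=\cN^+\oplus\cN^-$ be the normal bundle of $W^\sigma$ in $W^\tau$. On $C$, the kernel of the Hessian on $\cN$ is the moving part of the tangent space of $R_\tau$, which is $A^+\oplus A^-$. Call the quotient $\cQ=\cQ^+\oplus\cQ^-$.

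\begin{lem}[Normal form]\label{lem:normal}
Near each point of $C$ there is an isomorphism $W^\tau\cong W^\sigma\times\C^l\times\C^{2n}$, which is the identity on $W^\sigma$ and is equivariant for the circle generated by $\lambda$, with the following properties. We have $w_\tau=w_\sigma+\sum_{i=1}^nx_iy_i$, where the $x_i$ are coordinates along $\cQ^+$. Moreover, the map from $R_\tau=R_\sigma\times\C^l$ to $\To[-1]X_\tau$ factors through $R_\sigma$.
\end{lem}
\begin{proof}
The derivative of $w_\tau$ in the moving directions vanishes along $W^\sigma$. So the equivariant Morse lemma with parameters splits off $\sum x_iy_i$, and we may assume $\cQ=0$.

Both $R_\tau$ and $R_\sigma$ are smooth over $\To[-1]X_\tau$ near our point. Their fibre product is therefore smooth over $R_\tau$, and its diagonal section over $R_\sigma$ extends to an equivariant local section. This gives a smooth retraction $R_\tau\to R_\sigma$ over $\To[-1]X_\tau$, hence $R_\tau\cong R_\sigma\times\C^l$. Since $R_\tau\cap W^\sigma=R_\sigma$, this isomorphism and the identity of $W^\sigma$ extend to an equivariant isomorphism $W^\tau\cong W^\sigma\times\C^l$.

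Now $w_\tau$ and $w_\sigma$ define the same d-critical structure and agree on $W^\sigma$. Hence $w_\tau-w_\sigma=\sum h_{ij}\,\partial_iw_\sigma\,\partial_jw_\sigma$, with invariant functions $h_{ij}$ vanishing on $W^\sigma$. In coordinates $v_i$ on $W^\sigma$, look for a substitution $v_i\mapsto v_i+\sum_j\xi_{ij}\partial_jw_\sigma$ taking $w_\sigma$ to $w_\tau$. By Taylor's formula it suffices to solve an equation $\xi+O(\xi^2)=h$. The implicit function theorem gives an invariant solution vanishing on $W^\sigma$. The substitution fixes $W^\sigma$ and $R_\tau$.
\end{proof}

The isotropic subbundle $\cQ^+$ determines an orientation of $\cQ$, and so an isomorphism of orientations $\beta\colon L_\tau|_C\to L_\sigma|_C$. We fix its sign in the next proof. By (D3), $\beta$ gives an isomorphism $\vartheta\colon\phi_\tau|_C\to\phi_\sigma|_C[-\rk\cQ]$.

\begin{lem}\label{lem:euler}
On $C$ we have $e(A^+)\res=e(\cN^+)\,\vartheta$.
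\end{lem}
\begin{proof}
Let $W^+\subset W^\tau$ be the attracting variety of $\lambda$, with projection $q\colon W^+\to W^\sigma$ and section $\iota$. The normal bundle of $\iota$ is $\cN^+$, and $w_\tau|_{W^+}=w_\sigma\circ q$. So restriction gives a map $\phi_\tau|_{W^+}\to q^*\phi_\sigma$. Applying $\iota^!\to\iota^*$ yields a commutative square
\[
\begin{array}{ccc}
\iota^!(\phi_\tau|_{W^+})&\longrightarrow&\phi_\sigma[-2\rk\cN^+]\\[2pt]
\downarrow&&\downarrow{\scriptstyle e(\cN^+)}\\[2pt]
\phi_\tau|_{W^\sigma}&\xrightarrow{\ \res\ }&\phi_\sigma .
\end{array}
\]
Near $C$, the space $R_\tau\cap W^+$ is smooth over $\To[-1]X_\tau$ and contains $R_\sigma$ with normal bundle $A^+$. The sheaf $\phi_\tau$ is pulled back from $\To[-1]X_\tau$. By relative purity the upper left corner is $\phi_\tau|_C[-2\rk A^+]$, and the left arrow is $e(A^+)$.

It remains to identify the top arrow with $\vartheta$. Up to a common shift, both are maps of perverse sheaves. So we may work locally, in the coordinates of Lemma \ref{lem:normal}. By Thom--Sebastiani we are reduced to the function $xy$ on $\C^2$. Here $\phi_{xy}$ is generated by the class of the divisor $\{x=0\}$, which restricts to the Thom class of the origin in $W^+=\{y=0\}$. This integral generator is the one attached to one of the two orientations of the plane. We use that orientation on each plane $(x_i,y_i)$ to define $\beta$, and then the top arrow is $\vartheta$.
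\end{proof}

\subsection{Translations}
\begin{lem}\label{lem:trans}
Translation by $2\pi i\lambda$ preserves $\delta_a$ and $\vol_a$ on $\To[-1]X_\sigma$, and acts as the identity on $\pi_*\varphi$.
\end{lem}
\begin{proof}
Let $t$ be the translation. The element $s=\exp(2\pi i\lambda)$ defines an \'etale section $X_\sigma\to\Lt X_\sigma$, and $\exp\circ\,t=\Exp(-,s,-)$. Proposition \ref{prop:dcrit} for $X_\sigma$, used twice, gives $t^*\delta_a=t^*\exp^*\delta_m=\delta_a$. Since $\lambda$ acts by zero on $\TT_{X_\sigma}$, the pointwise description in Proposition \ref{prop:orient} shows that $t$ preserves $\vol_a$. The same holds for all rational multiples of $\lambda$. So the group $\Q$ acts on $\pi_*\varphi=\Dv_{X_\sigma}$, on each connected component through a homomorphism $\Q\to\Q^\times$. Such a homomorphism is trivial, because $\Q$ is divisible.
\end{proof}

\subsection{Checking signs}
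Define a function $\varrho$ on the section $a=2\pi i\lambda$ by $\beta(\Pf_\tau)=\varrho\Pf_\sigma$.

\begin{lem}\label{lem:sign}
There are numbers $\kappa_\sigma\in\C^\times$, depending only on the ranks of $A^\sigma,B^\sigma,E^\sigma$, such that $\varrho$ is a positive multiple of $(-1)^{\rk E^-}\kappa_\sigma/\kappa_\tau$.
\end{lem}
\begin{proof}
We work at a point, and write $A\to B\to E$ for the moving part of $\TT_{X_\tau}$ and $V^*$ for its cohomology. The space $\cN$ is an extension of $B$ by $E^\vee$. The Hessian vanishes on $E^\vee$ and pairs $E^\vee$ with $B$ through $d\psi$. By \eqref{eq:tri}, up to universal signs, the form it induces on $V^0$ is $\omega(-,a-)$, and the map $A\to\cN$ restricts on $V^{-1}$ to $a\colon V^{-1}\to V^{-1}\cong(V^1)^\vee\subset E^\vee$.

The number $\varrho$ is determined by these linear data and is multiplicative in direct sums. Split the complex into its cohomology and acyclic pieces, compatibly with weights. The lifts to $\cN$ can be adjusted by elements of $E^\vee$ so that the splitting is orthogonal for the Hessian. The data then become a sum of pieces of four types, where $\C_k$ has weight $k\ne0$.
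\begin{enumerate}
\item $B=\C_k\oplus\C_{-k}$ is a symplectic plane, with $k>0$. The Hessian is a fixed constant times $k$, so $\varrho$ is a positive multiple of a constant $\gamma_1$.
\item $A=\C_k$ and $E=\C_{-k}$. Here $\cQ=0$ and $A\to\cN$ is a fixed constant times $k$. So $\varrho$ changes sign with $k$, and is a positive multiple of $(-1)^{\rk E^-}\gamma_2$.
\item $B=E=\C_k$. Here $\cQ=B\oplus E^\vee$, and changing the sign of $k$ exchanges $\cQ^+$ and $\cQ^-$. So $\varrho=(-1)^{\rk E^-}\gamma_3$.
\item $A=B=\C_k$. Here $\varrho=\gamma_4$ is independent of $k$.
\end{enumerate}
Suppose these occur $n_1,\dots,n_4$ times. Then $\rk A=n_2+n_4$, $\rk E=n_2+n_3$, and $v=\rk B-\rk A-\rk E$ equals $2(n_1-n_2)$. Up to a positive factor,
\[
\varrho=(-1)^{\rk E^-}\gamma_1^{v/2}\gamma_3^{\rk E}\gamma_4^{\rk A}\,\gamma^{n_2},\qquad\gamma=\frac{\gamma_1\gamma_2}{\gamma_3\gamma_4}.
\]

We claim that the universal constant $\gamma$ is positive. The function $\varrho$ is defined, and continuous, for any presentation as a zero locus and any cocharacter. Let $H=\G_m\ltimes\G_a$ act on $\mathbb A^2$ by $(t,z)\mapsto(t,cz+bt)$. Take the Hamiltonian reduction $\To^*[\mathbb A^2/H]$ and the cocharacter $\G_m\subset H$. At the point $(t,0)$ of the zero section, $n_2=\dim V^{-1}$ is $1$ for $t=0$ and $0$ otherwise. The other exponents are constant, so continuity proves the claim. We can now take $\kappa_\sigma^{-1}=\gamma_1^{\vdim X_\sigma/2}\gamma_3^{\rk E^\sigma}\gamma_4^{\rk A^\sigma}$.
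\end{proof}

\begin{remark}
Other ordering or shift conventions in (D3) change $\vartheta$ by signs $\epsilon(\mathbf r_\tau,\mathbf r_\sigma)$ which depend only on the rank vectors and are transitive. Such a sign equals $\epsilon(\mathbf r_\tau,0)/\epsilon(\mathbf r_\sigma,0)$, so it is absorbed by $\kappa$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:coface}]
The isomorphism of orientations in Subsection \ref{ss:descent} sends $c_\tau\Pf_\tau$ to a positive multiple of $c_\sigma\Pf_\sigma$. After translation it equals $\epsilon\beta$ for a sign $\epsilon$. So $\varrho c_\tau/c_\sigma$ is real, with sign $\epsilon$. By Lemma \ref{lem:sign}, the ratio of $c_\sigma/\kappa_\sigma$ and $c_\tau/\kappa_\tau$ is real. Choose every $c_\sigma$ so that $c_\sigma/\kappa_\sigma$ has argument in $[0,\pi)$. Then these ratios are positive, and $\epsilon=(-1)^{\rk E^-}$.

Restrict Lemma \ref{lem:euler} to the section $a=2\pi i\lambda$, and move this section to zero by Lemma \ref{lem:trans}. We get $e(A^+)\res=\epsilon\,e(\cN^+)\,\partial^k$. Finally, $\cN^+$ is an extension of $B^+$ by $(E^-)^\vee$, so $\epsilon\,e(\cN^+)=e(B^+)e(E^-)$.
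\end{proof}

\section{Computations in examples}\label{sec:ex}
\subsection{Local systems and Higgs bundles}
Let $G$ be simple and simply connected, and let $v_0,\dots,v_l$ be the vertices of the fundamental alcove. Identify a face $J$ with its set of vertices. Let $\Sigma$ be the Betti or the Dolbeault stack of a smooth projective curve, and put $\mathfrak M_H=\Map(\Sigma,\B H)$.

\begin{cor}\label{cor:loc}
We have $R\Gamma(\cL\mathfrak M_G,\varphi)\simeq\lim_JR\Gamma(\mathfrak M_{G_J},\Dv)$, where $J$ runs over the faces of the alcove. In particular there is a spectral sequence with $l+1$ columns
\[
E_1^{p,q}=\bigoplus_{\dim J=p}\HB_{\vdim\mathfrak M_{G_J}-q}(\mathfrak M_{G_J})\ \Longrightarrow\ \HH^{p+q}(\cL\mathfrak M_G,\varphi).
\]
\end{cor}
\begin{proof}
For $D$ diagonalizable, $\Map(\B D,\mathfrak M_G)$ is the disjoint union of the $\mathfrak M_{G^\sigma}$ over conjugacy classes of homomorphisms $\sigma\colon D\to G$. Let $\EE$ be the sum of the tangent complex and the fibre of the adjoint bundle at a point of the curve. The weights of $\sigma$ on $\HH^*(\EE_x)$ are those on $\mathfrak g$. So $\sigma$ belongs to $X_p$ exactly when it is conjugate to the exponential of an affine simplex in the closed alcove.

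Let $S_k$ be the part of $X_0$ where $s$ is conjugate to $\exp(2\pi iv_k)$. Distinct points of the closed alcove have non-conjugate exponentials. Hence edges with both vertices in $S_k$ are constant, and $X_J=\mathfrak M_{G_J}$.

To check the covering condition of Corollary \ref{cor:finite}, write $g=h\exp a'$ as in Lemma \ref{lem:surj}. In $G$, the element $h$ is conjugate to $\exp(2\pi i\xi)$ with $\xi$ in the interior of a face $J$. It reduces $x$ to its centralizer, which is connected by Steinberg's theorem and therefore equals $G_J$. The centre of $G_J$ acts on $x$ and fixes $a'$. For $k\in J$, the point $(x,\exp(2\pi iv_k),a'+2\pi i(\xi-v_k))$ lies in $U_0$ and maps to $(x,g)$.
\end{proof}

\subsection{Failure of degeneration}
\begin{ex}\label{ex:Y}
Let $Y=\To^*[\mathbb A^1/\G_m]=[\{xy=0\}/\G_m]$, with origin $o$. Its Borel--Moore homology is the $\Q[u]$-module generated by the two axes $\ell_1,\ell_2$, with the relation $u(\ell_1+\ell_2)=0$. We have $\res\ell_1=-\res\ell_2=\pm u$.

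Let $\EE$ be the sum of $\TT_Y$ and the character of weight $3$, and apply Corollary \ref{cor:finite} with the cube roots of unity as vertices. By Theorem \ref{thm:coface}, the coface maps for the two edges at the vertex $1$ are $\res/u$ and $-\res/u$. The others are the identity of $\Q[u]$. So $\HH^*(\cL Y,\varphi)$ is the cohomology of
\[
\HB_{-*}(Y)\xrightarrow{\ 2\res/u\ }\Q[u],
\]
which is the line spanned by $\ell_1+\ell_2$, in degree $0$. The complement $Y\setminus o$ consists of two reduced points. It follows that the cohomology of $\varphi$ with supports over $o$ is one-dimensional, in degree $1$.
\end{ex}

\begin{prop}\label{prop:sharp}
Let $S$ be a projective K3 surface with distinct points $b_1,b_2$, and put
\[
X=(Y\times Y\times S)\setminus(o\times Y\times b_1\ \sqcup\ Y\times o\times b_2).
\]
Then the spectral sequence \eqref{eq:ss} does not degenerate at $E_2$.
\end{prop}
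\begin{proof}
The DT sheaf of a product is the external product of the DT sheaves \cite[Proposition 4.3]{KPS}, and $\varphi_{\cL S}=\Q_S[2]$. By Example \ref{ex:Y}, the DT cohomology of $\cL(Y\times Y\times S)$ is $\HH^{*+2}(S)$. The cohomology with supports over each of the two removed pieces is one-dimensional, in degree $3$. The long exact sequence gives $\dim\HH^2(\cL X,\varphi)=3$.

On the other hand, consider the four classes $[\ell_i\times\ell_j\times\mathrm{pt}]\in\HB_0(X)$. They are linearly independent, as one sees on $(Y\setminus o)^2\times S$. Extend them by zero to $X_0$, so that they lie in $E_1^{0,2}$. On constant edges the two coface maps cancel. Any other connected component of $X_1$ lies over $o\times Y\times S$ or over $Y\times o\times S$. In the first case take $\mathrm{pt}=b_1$, and in the second take $\mathrm{pt}=b_2$. The class then vanishes on an open substack of $X$ containing the image of the component. As the coface maps come from maps of sheaves on $X$, they send it to zero on this component. So all four classes are $d_1$-cocycles, and $\dim E_2^{0,2}\ge4>3$.
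\end{proof}

\begin{thebibliography}{DHKSV}
\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem[BBBBJ]{BBBBJ} O. Ben-Bassat, C. Brav, V. Bussi, D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).
\bibitem[BBDJS]{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce, B. Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. 11 (2015).
\bibitem[BDIKP]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, \emph{Loop spaces and connections}, J. Topol. 5 (2012).
\bibitem[Dav]{Dav} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
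\bibitem[Des]{Des} P. Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.
\bibitem[DHKSV]{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann, E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.
\bibitem[FPSS]{FPSS} L. Fu, M. Porta, S. Scherotzke, N. Sibilla, \emph{Hochschild--Kostant--Rosenberg isomorphism for derived Deligne--Mumford stacks}, preprint (2025).
\bibitem[HL]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem[JKL]{JKL} S. Jindal, \v S. Kaubrys, A. Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.
\bibitem[Joy]{Joy} D. Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).
\bibitem[Kau]{Kau} \v S. Kaubrys, \emph{Exponential map in DT theory}, arXiv preprint (November 2025).
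\bibitem[Kin22]{Kin22} T. Kinjo, \emph{Dimensional reduction in cohomological Donaldson--Thomas theory}, Compos. Math. 158 (2022).
\bibitem[Kin25]{Kin25} T. Kinjo, \emph{Multiplicative dimensional reduction}, arXiv:2511.16342.
\bibitem[KPS]{KPS} T. Kinjo, H. Park, P. Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, arXiv:2406.12838.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer (1990).
\bibitem[LN]{LN} P. Li, D. Nadler, \emph{Uniformization of semistable bundles on elliptic curves}, arXiv:1510.08762.
\bibitem[NS]{NS} F. Naef, P. Safronov, \emph{Torsion volume forms}, arXiv:2308.08369.
\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
\end{thebibliography}

\end{document}
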